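\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,bm,times}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{A short proof of the correlation bound for the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Curran's theorem that, under the Riemann hypothesis,
\[
\int_T^{2T}\prod_{k=1}^m|\zeta(\half+i(t+\alpha_k))|^{2\beta_k}dt
\ll_{\bm\beta} T(\log T)^{\beta_1^2+\cdots+\beta_m^2}\prod_{j<k}\bigl|\zeta\bigl(1+i(\alpha_j-\alpha_k)+\tfrac1{\log T}\bigr)\bigr|^{2\beta_j\beta_k}
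\]
for all $\beta_k\ge0$ and $|\alpha_k|\le T/2$. This contains Harper's bound for the moments of zeta. The proof keeps Soundararajan's inequality and Harper's stopping argument, but it does not split the primes into ranges and it uses no earlier moment bound. We telescope Soundararajan's polynomials along a slowly decreasing sequence of lengths, replace the exponential of each increment by a quadratic, and read off the mean values from an inequality of Lebedev and Milin.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\bm\alpha=(\alpha_1,\ldots,\alpha_m)$ be real shifts with $|\alpha_k|\le T/2$, and let $\bm\beta=(\beta_1,\ldots,\beta_m)$ be nonnegative exponents. The correlations of zeta along the critical line are measured by the shifted moments
\[
M_{\bm\alpha,\bm\beta}(T)=\int_T^{2T}\prod_{k=1}^m|\zeta(\half+i(t+\alpha_k))|^{2\beta_k}\,dt .
\]
We recall what is known on the Riemann hypothesis. For $m=1$, Soundararajan \cite{Sound} obtained the expected upper bound up to a factor $(\log T)^\varepsilon$, and Harper \cite{Harper} removed this factor. Chandee \cite{Chandee} extended Soundararajan's bound to several shifts, and Ng, Shen, and Wong \cite{NSW} extended Harper's to two shifts with equal exponents. Curran \cite{Curran} settled the general case, and later proved a matching lower bound \cite{CurranLB}.

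Harper's method also underlies the analogous results of Szab\'o \cite{Szabo} for Dirichlet $L$-functions, of Hagen \cite{Hagen} for products of $L$-functions, and of Durkan, Karak, and Mahatab \cite{DKM} for shifted Dedekind zeta functions. For $m=1$, Arguin, Bailey, and Roberts \cite{ABR} recover Harper's bound from a finer large deviation estimate, which they prove by a recursive scheme. Our purpose is to give a much shorter proof of Curran's theorem.

\begin{theorem}\label{thm:main}
Assume the Riemann hypothesis. Let $\beta_k\ge0$ and $|\alpha_k|\le T/2$ for $1\le k\le m$, and put $B=\beta_1+\cdots+\beta_m$. Then
\[
M_{\bm\alpha,\bm\beta}(T)\ll_B T(\log T)^{\beta_1^2+\cdots+\beta_m^2}\prod_{1\le j<k\le m}|\zeta(1+i(\alpha_j-\alpha_k)+1/\log T)|^{2\beta_j\beta_k}.
\]
\end{theorem}

\begin{rmk}
Here and below $T$ exceeds an absolute constant, and implied constants depend only on their subscripts. In particular the bound is uniform in $m$ when $B$ is fixed, which is slightly more than is stated in \cite[Theorem 1.1]{Curran}.
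\end{rmk}

The outline of the argument is inherited. Soundararajan \cite{Sound} bounds $\log|\zeta|$ by a Dirichlet polynomial of any chosen length $X$, at a cost of $O(\log T/\log X)$. Harper \cite{Harper} lengthens this polynomial in stages, truncates the exponential series at each stage, and stops at the first piece which is too large. A high power of that piece then pays for stopping early. We follow Heap, Radziwi\l\l, and Soundararajan \cite{HRS} and Curran \cite{Curran} in arranging that the resulting integrals are mean squares of Dirichlet polynomials. As in \cite{Szabo}, we collect all of the shifts into a single coefficient.

What changes is the choice of pieces and the way their mean values are bounded. In \cite{Harper,Curran} the pieces are sums over disjoint ranges of primes, so that mean values factor. Our pieces are the differences $Z_j$ of consecutive Soundararajan polynomials, with lengths $T^{1/(20j^{6/5})}$. They share their primes and are far from independent. However, they telescope exactly, and their typical size is $O_B(1/j)$, so that $1+Z_j+Z_j^2/2$ can stand in for $e^{Z_j}$. Independence is replaced by positivity. Since Soundararajan's weight increases with $X$, each polynomial we meet is majorized, coefficient by coefficient, by one explicit Euler product. The Lebedev--Milin inequality then bounds its mean square, and the values of zeta in Theorem \ref{thm:main} arise from an identity.

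Several steps of \cite{Curran} are thereby removed. There is no doubly indexed family of polynomials and no separate treatment of the squares of primes. There is no exceptional first range of primes, for which \cite{Curran} appeals to Harper's moment bound and \cite{Harper} appeals to Soundararajan's. We also do without the splitting lemma, the moment estimates for sums over primes, the analysis of the coefficients of truncated exponentials, and the estimate for $\sum_{p\le X}\cos(\delta\log p)/p$. We take for granted only the classical formulas \eqref{eq:hadamard} and \eqref{eq:explicit} for $\zeta'/\zeta$, and the elementary bound $\sum_{n\le x}\Lambda(n)/n\ll\log x$ for $x>1$.

\section{Tools and notation}\label{sec:tools}

For a finitely supported function $c$ on the integers $n\ge2$, write
\[
\cP[c](s)=\sum_{n\ge2}\frac{\Lambda(n)}{\log n}\,\frac{c(n)}{n^s}.
\]
For $u\ge0$ let $w(u)=e^{-u}\max(1-u,0)$. This function is nonincreasing, is at most $e^{-u}$, and has Lipschitz constant $2$.

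The Riemann hypothesis enters only through the following weak form of the main proposition of \cite{Sound}. For completeness we include Soundararajan's proof.

\begin{lemma}\label{lem:sound}
Assume the Riemann hypothesis. For $T/2\le t\le 5T/2$ and $1<X\le T$,
\[
\log|\zeta(\half+it)|\le\Re\sum_{n\ge2}\frac{\Lambda(n)}{n^{1/2+it}\log n}\,w\Bigl(\frac{\log n}{\log X}\Bigr)+3\,\frac{\log T}{\log X}.
\]
\end{lemma}

\begin{proof}
The sum vanishes for all $X\le2$, so we may suppose that $X\ge2$, and also that $\zeta(\half+it)\ne0$. Put $\delta=1/\log X$, $s=\sigma+it$, and $s_0=\half+\delta+it$. Let $H(s)=(\sigma-\half)\sum_\rho|s-\rho|^{-2}$, where $\rho$ runs over the nontrivial zeros. For $\half<\sigma\le2$, the Hadamard product \cite[\S12]{Davenport} and Stirling's formula give
\begin{equation}\label{eq:hadamard}
-\Re\frac{\zeta'}{\zeta}(s)=\half\log T+O(1)-H(s)\le\log T-H(s).
\end{equation}
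As $H\ge0$, integration gives $\log|\zeta(\half+it)|\le\log|\zeta(s_0)|+\delta\log T$.

Next, moving the contour to the left in $\frac1{2\pi i}\int_{(2)}\frac{\zeta'}{\zeta}(s+z)X^zz^{-2}dz$ gives the explicit formula \cite[Lemma 1]{Sound}
\begin{equation}\label{eq:explicit}
-\frac{\zeta'}{\zeta}(s)=\sum_{n\le X}\frac{\Lambda(n)}{n^s}(1-\delta\log n)+\delta\Bigl(\frac{\zeta'}{\zeta}\Bigr)'(s)+\delta\sum_\rho\frac{X^{\rho-s}}{(\rho-s)^2}+O\Bigl(\frac{\delta X^{1-\sigma}}{T^2}\Bigr)
\end{equation}
for $\sigma>\half$, the error coming from the pole and the trivial zeros. Integrate the real part over $\sigma\ge\half+\delta$. The left side becomes $\log|\zeta(s_0)|$, and the first term on the right becomes the sum in the lemma. By \eqref{eq:hadamard}, the second term contributes at most $\delta\log T-\delta H(s_0)$. The third contributes at most
\[
\delta\sum_\rho\frac1{|s_0-\rho|^2}\int_{1/2+\delta}^\infty X^{1/2-\sigma}d\sigma=\frac{\delta H(s_0)}{e},
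\]
and the fourth contributes $O(\delta)$. The total coefficient of $H(s_0)$ is negative, and the lemma follows.
\end{proof}

We write $\sum a(n)n^{-s}\prec\sum a^*(n)n^{-s}$ if $|a(n)|\le a^*(n)$ for every $n$. This relation is preserved by sums and products. Since $\cP[c]\prec\cP[|c|]$, any finite set $R$ of nonnegative integers satisfies
\begin{equation}\label{eq:terms}
\sum_{r\in R}\frac{\cP[c]^r}{r!}\prec\exp\cP[|c|].
\end{equation}
The next lemma is our only mean value estimate. Its main step is the first Lebedev--Milin inequality \cite[Chapter 5]{Duren}, whose usual proof we transcribe from power series to Dirichlet series.

\begin{lemma}\label{lem:mean}
Let $c\ge0$ be finitely supported. If $D$ is a Dirichlet polynomial of length at most $T^{2/3}$ and $D\prec\exp\cP[c]$, then
\[
\int_T^{2T}|D(\half+it)|^2dt\ll T\exp\bigl(\cP[c^2](1)\bigr).
\]
\end{lemma}

\begin{proof}
Write $\exp\cP[c](s)=\sum e_c(n)n^{-s}$. Then $e_c(1)=1$, and differentiation gives
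\[
e_c(n)\log n=\sum_{d\mid n,\ d>1}\Lambda(d)c(d)e_c(n/d).
\]
Because $\sum_{d\mid n}\Lambda(d)=\log n$, the Cauchy--Schwarz inequality yields
\[
e_c(n)^2\log n\le\sum_{d\mid n,\ d>1}\Lambda(d)c(d)^2e_c(n/d)^2 .
\]
Comparing this with the recursion for $e_{c^2}$, we get $e_c(n)^2\le e_{c^2}(n)$ by induction.

Now write $D(s)=\sum_{n\le N}a(n)n^{-s}$ with $N=T^{2/3}$, and expand the square. For distinct $n,n'\le N$ we have $|\int_T^{2T}(n/n')^{it}dt|\le2N/|n-n'|$. Using $2|xy|\le|x|^2+|y|^2$ on these terms, we find that the integral is
\[
\bigl(T+O(N\log N)\bigr)\sum_{n\le N}\frac{|a(n)|^2}{n}\ll T\sum_{n\ge1}\frac{e_{c^2}(n)}{n}=T\exp\bigl(\cP[c^2](1)\bigr).\qedhere
\]
\end{proof}

We now fix the shifts and exponents, and set
\[
F(t)=\prod_{k=1}^m|\zeta(\half+i(t+\alpha_k))|^{2\beta_k},\qquad b(n)=\sum_{k=1}^m\beta_kn^{-i\alpha_k},
\]
so that $|b(n)|\le B$. For $j\ge1$ and $n\ge2$ define
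\[
T_j=T^{1/(20j^{6/5})},\qquad w_j(n)=w\Bigl(\frac{\log n}{\log T_j}\Bigr),\qquad v_j=w_j-w_{j+1},\qquad Z_j=\cP[bv_j].
\]
Both $w_j$ and $v_j$ are supported on $n\le T_j$. The $T_j$ decrease to $1$, so only finitely many $Z_j$ are nonzero, and $\sum_{\ell>j}v_\ell=w_{j+1}$. Since $(1+1/j)^{6/5}-1\le3/j$, the properties of $w$ give
\begin{equation}\label{eq:v}
0\le v_j(n)\le\frac6j\cdot\frac{\log n}{\log T_j}.
\end{equation}
For $j\ge0$, our substitute for $\exp\cP[bw_{j+1}]=\prod_{\ell>j}e^{Z_\ell}$ is the Dirichlet polynomial
\[
\cN_j=\prod_{\ell>j}\bigl(1+Z_\ell+\half Z_\ell^2\bigr).
\]
Its length is at most $\prod_{\ell\ge1}T_\ell^2=T^{\zeta(6/5)/10}\le T^{3/5}$. Applying \eqref{eq:terms} to each factor, and using $v_\ell\ge0$, we obtain
\begin{equation}\label{eq:major}
\cN_j\prec\prod_{\ell>j}\exp\cP[|b|v_\ell]=\exp\cP[|b|w_{j+1}].
\end{equation}

\begin{lemma}\label{lem:point}
Assume the Riemann hypothesis. Let $j\ge0$ and $t\in[T,2T]$, and suppose that $|Z_\ell(\half+it)|\le\ell^{-3/8}$ for all $\ell>j$. Then
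\[
F(t)\ll e^{120B(j+1)^{6/5}}\,|\cN_j(\half+it)|^2 .
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:sound}, applied at each point $t+\alpha_k$ with $X=T_{j+1}$, gives
\[
F(t)\le e^{120B(j+1)^{6/5}}\prod_{\ell>j}\bigl|\exp Z_\ell(\half+it)\bigr|^2 .
\]
The zeros $-1\pm i$ of $1+z+z^2/2$ lie outside the disc $|z|\le1$, so on this disc we have $e^z=(1+z+z^2/2)(1+O(|z|^3))$. The lemma follows because $\sum_\ell\ell^{-9/8}$ converges.
\end{proof}

Let $\cG$ be the set of $t\in[T,2T]$ such that $|Z_\ell(\half+it)|\le\ell^{-3/8}$ for every $\ell\ge1$. For $j\ge1$, let $\cB_j$ be the set of $t\in[T,2T]$ for which $\ell=j$ is the largest index at which this inequality fails. Then
\begin{equation}\label{eq:partition}
[T,2T]=\cG\sqcup\bigsqcup_{j\ge1}\cB_j .
\end{equation}
We treat $\cG$ in Section \ref{sec:good} and the sets $\cB_j$ in Section \ref{sec:bad}. Both bounds are stated in terms of
\[
\cC=\prod_{1\le h,k\le m}|\zeta(1+i(\alpha_h-\alpha_k)+1/\log T)|^{\beta_h\beta_k}.
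\]

\section{Moments over the good set}\label{sec:good}

For every $j\ge1$ we have $w_j(n)^2\le n^{-1/\log T}$. Expanding $|b(n)|^2$ and using the Dirichlet series for $\log\zeta$, we get
\begin{equation}\label{eq:C}
\cP[|b|^2w_j^2](1)\le\sum_{1\le h,k\le m}\beta_h\beta_k\,\Re\sum_{n\ge2}\frac{\Lambda(n)}{n^{1+i(\alpha_h-\alpha_k)+1/\log T}\log n}=\log\cC .
\end{equation}

\begin{prop}\label{prop:good}
On the Riemann hypothesis, $\int_{\cG}F(t)\,dt\ll_B T\cC$.
\end{prop}

\begin{proof}
Lemma \ref{lem:point} gives $F(t)\ll_B|\cN_0(\half+it)|^2$ on $\cG$. By \eqref{eq:major} we may apply Lemma \ref{lem:mean} to $\cN_0$ with $c=|b|w_1$, and \eqref{eq:C} finishes the proof.
\end{proof}

\section{Moments over the bad sets}\label{sec:bad}

On $\cB_j$ we insert a high power of $Z_j$. When it is normalized as a term of an exponential series, this power only adds a multiple of $v_j$ to the weight in \eqref{eq:major}, so the same argument applies.

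\begin{prop}\label{prop:bad}
On the Riemann hypothesis, there is a constant $A$ depending only on $B$ such that for all $j\ge1$
\[
\int_{\cB_j}F(t)\,dt\ll T\cC\,\bigl(Aj^{-1/20}\bigr)^{\lfloor j^{6/5}\rfloor}.
\]
\end{prop}

\begin{proof}
Put $r=\lfloor j^{6/5}\rfloor$ and
\[
D=\frac{(j^{8/5}Z_j)^r}{r!}\,\cN_j .
\]
Let $t\in\cB_j$. Since $|Z_j(\half+it)|>j^{-3/8}$ and $r!\le j^{6r/5}$, the first factor of $D$ has modulus at least $j^{(8/5-3/8-6/5)r}=j^{r/40}$ at $\half+it$. Also $(j+1)^{6/5}\le5r$. Lemma \ref{lem:point} therefore gives
\begin{equation}\label{eq:badpoint}
F(t)\ll\bigl(e^{600B}j^{-1/20}\bigr)^r\,|D(\half+it)|^2\qquad(t\in\cB_j).
\end{equation}

The length of $D$ is at most $T_j^rT^{3/5}\le T^{1/20+3/5}\le T^{2/3}$. By \eqref{eq:terms} and \eqref{eq:major},
\[
D\prec\exp\cP[c],\qquad\text{where}\quad c=|b|\,\bigl(w_{j+1}+j^{8/5}v_j\bigr).
\]
The function $c$ is supported on $n\le T_j$, where $\log n/\log T_j\le1$. For such $n$, the bounds \eqref{eq:v} and $w_{j+1}\le1$ give
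\[
c(n)^2\le|b(n)|^2w_{j+1}(n)^2+48B^2j^{6/5}\,\frac{\log n}{\log T_j}.
\]
Hence, by \eqref{eq:C},
\[
\cP[c^2](1)\le\log\cC+\frac{48B^2j^{6/5}}{\log T_j}\sum_{n\le T_j}\frac{\Lambda(n)}{n}=\log\cC+O(B^2r).
\]
Lemma \ref{lem:mean} now shows that $\int_T^{2T}|D(\half+it)|^2dt\ll T\cC e^{O(B^2r)}$. Together with \eqref{eq:badpoint}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:partition} and Propositions \ref{prop:good} and \ref{prop:bad},
\[
M_{\bm\alpha,\bm\beta}(T)\ll_B T\cC\Bigl(1+\sum_{j\ge1}\bigl(Aj^{-1/20}\bigr)^{\lfloor j^{6/5}\rfloor}\Bigr)\ll_B T\cC,
\]
since the $j$th term of the series is at most $2^{-j}$ once $j\ge(2A)^{20}$. In the product $\cC$, the factors indexed by $(h,k)$ and $(k,h)$ are equal, so those with $h\ne k$ give the product in the theorem. Those with $h=k$ contribute
\[
\zeta(1+1/\log T)^{\beta_1^2+\cdots+\beta_m^2}\le2^{B^2}(\log T)^{\beta_1^2+\cdots+\beta_m^2}.\qedhere
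\]
\end{proof}

\end{document}
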